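\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\la}{\lambda}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\LRT}{\mathrm{LRT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Promotion and charge]{Promotion and the charge formula \\
for Littlewood-Richardson tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Shimozono expresses the Poincar\'e polynomials attached to
a dominant sequence of rectangles as generating functions of
Littlewood-Richardson tableaux by a generalized charge. We give a short
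proof that uses only classical tableau combinatorics. It rests on one
identity, describing the effect of promotion on a product of two
rectangular tableaux, which is proved by counting. This identity yields
both the symmetric group action needed to define the generalized charge
and the recurrence for the Poincar\'e polynomials. No cyclage poset is
required.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux and Sch\"utzenberger \cite{LS} proved that a Kostka-Foulkes
polynomial counts column-strict tableaux by charge. Shimozono
\cite[Theorem 11]{Sh1} extended this to the Poincar\'e polynomials
$K_{\la;R}(q)$ of \cite{SW}, where $R$ is a dominant sequence of
rectangles. The tableaux become Littlewood-Richardson (LR) tableaux, and
the charge becomes the statistic $c_R$ of \cite{KS}, an orbit average
modeled on \cite{LLT}.

The proof in \cite{Sh1} builds a cyclage on LR words from the
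automorphisms of conjugation and shows that it defines a graded poset.
The poset gives the braid relations needed to define $c_R$, and a long
computation gives the change of $c_R$ along a covering relation. A
recurrence for $K_{\la;R}(q)$ is then verified using two signed sets and
a two-row jeu de taquin. Underneath lies a case analysis for two
rectangles, whose details are omitted there. Schilling and Warnaar
\cite{ScWa} independently developed the statistic and the poset, quoting
the braid relations. The account by affine crystals in \cite{Sh2} relies
on \cite{Sh1} for the braid relations and for the link with
$K_{\la;R}(q)$. Blasiak, Morse, and Pun \cite{BMP} obtain a different
tableau formula, for a much larger family of polynomials, from the
theory of affine Demazure crystals.

Here the theorem is deduced from a single identity for two rectangles
(Theorem \ref{key}), by three observations.
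\begin{enumerate}
\item The identity is forced by counting. After one letter is erased
from a product of two rectangular tableaux, there are at most two ways
to put it back.
\item The identity telescopes to a formula for the effect of promotion
on the energy of any sequence of rectangular tableaux. By this formula
the energy can be raised until every tableau has highest weight, and
there the braid relations are evident.
\item Up to an explicit power of $q$, placing a widest highest weight
rectangle in front of a sequence has the same effect on the energy as a
power of promotion. This holds for all sequences, so the usual
cancellation of nonlattice words gives the recurrence at once.
\end{enumerate}

The objects involved are not new. Paths, the switch $\sigma$, and the
energy come from \cite{NY} \cite{ScWa} \cite{Sh2}, and the role of
promotion from \cite{Sh2}. Theorem \ref{key} and Corollary
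\ref{telescope} are path versions of
\cite[Theorem 16, Propositions 23 and 38]{Sh1}, and Proposition
\ref{two rect} is essentially \cite[Proposition 33]{Sh1}. Checking a
braid relation at one element and propagating it is a familiar device
for affine crystals. Lemma \ref{K rec} is a form of the
Morris-Weyman recurrence \cite{SW}; related operator formulas appear in
\cite{SZ} \cite{DFK} \cite{BMP}. The involution in Lemma \ref{F rec} is
standard and is also used in \cite{Sh1}. The contribution of this paper
is the shorter route given by (1)--(3). None of the results just
mentioned is assumed.

Section \ref{defs} states the theorem. Section \ref{paths} introduces
paths and states their properties, from which Section \ref{main proof}
derives the theorem. These properties are proved in Section
\ref{proofs}. The textbook facts (T1)--(T6) used along the way are
listed in Section \ref{misc}.

\section{Definitions}
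\label{defs}

Tableaux are column-strict, drawn in English notation, and identified
with their row-reading words. Knuth equivalence is written $\sim$, and
$P(w)$ and $Q(w)$ are the row insertion and recording tableaux of $w$.
The subword of $w$ formed by the letters in $A$ is $w|_A$.

\subsection{The Poincar\'e polynomials}

Let $R=(R_1,\dotsc,R_t)$, where the rectangle $R_j$ has $\eta_j$ rows
and $\mu_j$ columns. Call $R$ \textit{dominant} if
$\mu_1\ge\dotsb\ge\mu_t$. Put $n=\sum_j\eta_j$ and $N=\sum_j|R_j|$, and
cut $[n]$ into consecutive intervals $A_1,\dotsc,A_t$ of sizes
$\eta_1,\dotsc,\eta_t$.

Let $J$ be antisymmetrization in $x_1,\dotsc,x_n$, let
$\rho=(n-1,\dotsc,1,0)$, and put $\pi(f)=J(x^\rho f)/J(x^\rho)$. Then
$\pi(x^\la)=s_\la$ is the irreducible character for a dominant weight
$\la\in\mathbb{Z}^n$. For any $\xi\in\mathbb{Z}^n$, $\pi(x^\xi)$ is zero
or $\pm s_\la$, where $\la+\rho$ is a rearrangement of $\xi+\rho$. Define
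\begin{equation*}
  G_R=x^{(\mu_1^{\eta_1},\dotsc,\mu_t^{\eta_t})}
  \prod(1-q\,x_i/x_k)^{-1},
  \qquad
  \pi(G_R)=\sum_\la K_{\la;R}(q)\,s_\la.
\end{equation*}
The product is over $i<k$ lying in different intervals $A_j$ and is
expanded in powers of $q$. The sum is over dominant weights. For a
partition $\la$ with more than $n$ parts, $K_{\la;R}(q)=0$.

\subsection{LR words and tableaux}

Let $Y_j$ be the tableau of shape $R_j$ whose $i$-th row is filled with
the $i$-th smallest letter of $A_j$. Let $W(R)$ be the set of words $w$
in the alphabet $[n]$ with $w|_{A_j}\sim Y_j$ for all $j$. The set of
tableaux of shape $\la$ that lie in $W(R)$ is $\LRT(\la;R)$.

\subsection{Rectangle switches and the statistic}

For $1\le p<t$ let $\tau_pR$ be $R$ with $R_p$ and $R_{p+1}$ exchanged,
and let $A=A_p\cup A_{p+1}$. For $w\in W(R)$, define $\tau_pw$ to be the
word in $W(\tau_pR)$ that has the same letters outside $A$ as $w$, in
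the same positions, and satisfies $Q((\tau_pw)|_A)=Q(w|_A)$. Let
$d_{p,R}(w)$ be the number of cells of $P(w|_A)$ in columns beyond the
$\max(\mu_p,\mu_{p+1})$-th. The generalized charge is
\begin{equation}\label{charge}
  c_R(w)=\frac1{t!}\sum_{\tau\in S_t}\sum_{i=1}^{t-1}
  (t-i)\,d_{i,\tau R}(\tau w).
\end{equation}
That these definitions make sense is part of what must be proved.

\subsection{Main result}

\begin{thm}[Shimozono]\label{main}
The maps $\tau_p$ are well defined and generate an action of $S_t$ on
the disjoint union of the sets $W(R')$, where $R'$ runs over the
rearrangements of $R$. If $R$ is dominant and $\la$ is a partition, then
\begin{equation*}
  K_{\la;R}(q)=\sum_{T\in\LRT(\la;R)}q^{c_R(T)}.
\end{equation*}
\end{thm}

The sum on the right will be denoted $X_{\la;R}(q)$.

\section{Paths and promotion}
\label{paths}

We replace an LR word by a sequence of rectangular tableaux, called a
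path. Sections \ref{crystal}--\ref{invariance sec} concern paths only,
and Section \ref{dictionary sec} returns to LR words.

\subsection{Crystal operators}
\label{crystal}

Fix $m\ge n$ and use the alphabet $\bar m<\dotsb<\bar2<\bar1$. The
weight of a word $v$ is the vector $\wt(v)$ whose $i$-th entry counts the
letters $\bar i$. Put
\begin{equation*}
  |v|_k=\wt(v)_1+\dotsb+\wt(v)_k,
\end{equation*}
the number of letters of $v$ that are among the $k$ largest letters of
the alphabet. Call $v$ \textit{lattice} if the weight of every prefix is
a partition.

For $1\le i<m$, match each $\bar i$ as an opening parenthesis with a
later $\overline{i+1}$ as a closing one. The unmatched letters form a
subword $\overline{i+1}^{\,\epsilon}\,\bar i^{\,\phi}$. The operator
$e_i$, defined when $\epsilon>0$, changes the exponents to
$(\epsilon-1,\phi+1)$, and $f_i$ is its inverse. A word is lattice if and
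only if no $e_i$ is defined on it. The unique lattice tableau of shape
$\la$ is denoted $u_\la$; see (T6).

\subsection{Paths and their energy}

Given rectangles $R_1$ and $R_2$, call a cell \textit{east} if its
column index exceeds $\max(\mu_1,\mu_2)$, and \textit{south} if its row
index exceeds $\max(\eta_1,\eta_2)$. Let $\Lambda$ be the set of $\la$
such that $s_\la$ occurs in $s_{R_1}s_{R_2}$. For tableaux $a$ and $b$ of
shapes $R_1$ and $R_2$, let $d(a,b)$ be the number of east cells of
$P(ab)$.

\begin{prop}\label{two rect}
\begin{enumerate}
\item The product $s_{R_1}s_{R_2}$ is multiplicity-free.
\item A shape in $\Lambda$ is determined by its east cells, and also by
its south cells. None of its cells is both east and south.
\item If $\mu_1\ge\mu_2$, then $d(u_{R_1},b)=|b|_{\eta_1}$ for every
tableau $b$ of shape $R_2$.
\end{enumerate}
\end{prop}

By (1) and (T2), there is a unique pair $\sigma(a,b)=(b',a')$ of tableaux
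of shapes $(R_2,R_1)$ with $b'a'\sim ab$. Clearly $d(b',a')=d(a,b)$.

A \textit{path} is a sequence $\bb=(b_1,\dotsc,b_t)$ of tableaux of
shapes $R_1,\dotsc,R_t$. The finite set of paths is $\BB(R)$. Notation
for words is applied to a path through the word $b_1\dotsm b_t$. Let
$\sigma_p$ apply $\sigma$ to the factors in positions $p$ and $p+1$. Move
$b_j$ to the left by successive switches, and let $b_j^{(i)}$ be the
tableau it has become on reaching position $i\le j$. Thus
$b_j^{(j)}=b_j$, and $b_j^{(i)}$ is the first factor of
$\sigma(b_i,b_j^{(i+1)})$. The \textit{energy} of $\bb$ is
\begin{equation*}
  E(\bb)=\sum_{1\le i<j\le t}d(b_i,b_j^{(i+1)}).
\end{equation*}
The maps $\sigma_p$ and $E$ depend only on the relative order of the
letters, so they make sense in any totally ordered alphabet.

\begin{lem}\label{commute}
The operators $e_i$ and $f_i$ act on $\BB(R)$, commute with the
$\sigma_p$, and preserve $E$.
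\end{lem}

\subsection{Promotion}

Let $b$ be a rectangular tableau with $h$ letters $\bar1$. These lie in
the last row, and the other letters form a tableau $U$. By (T3) exactly
one tableau of the same shape as $b$ consists of $h$ copies of a new
smallest letter $\overline{m+1}$ and a skew tableau Knuth equivalent to
$U$. Renaming each $\overline{i+1}$ as $\bar i$ in it gives the
\textit{promotion} $\pr(b)$. Applied to every factor, $\pr$ is a
permutation of $\BB(R)$, and it changes a weight $(\xi_1,\dotsc,\xi_m)$
into $(\xi_2,\dotsc,\xi_m,\xi_1)$.

\begin{thm}\label{key}
Promotion commutes with $\sigma$. If $\sigma(a,b)=(b',a')$ and
$1\le k\le m$, then
\begin{equation*}
  d(\pr^k(a,b))-d(a,b)=|b'|_k-|b|_k.
\end{equation*}
\end{thm}

\begin{ex}
Let $m=3$ and $R=((2),(1,1))$. For $(a,b)=(\bar2\bar1,\bar1\bar3)$ one
has $(b',a')=(\bar2\bar3,\bar1\bar1)$, and the product has shape
$(3,1)$. The promoted pairs $(\bar3\bar1,\bar2\bar3)$ and
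$(\bar1\bar2,\bar3\bar3)$ have a common product, of shape $(2,1,1)$. So
$d$ changes by $-1=|b'|_1-|b|_1$.
\end{ex}

By Theorem \ref{key}, $\pr^k$ changes the term $d(b_i,b_j^{(i+1)})$ of
the energy by $|b_j^{(i)}|_k-|b_j^{(i+1)}|_k$. The sum over $i$
telescopes, which gives the following formula.

\begin{cor}\label{telescope}
For $\bb\in\BB(R)$ and $1\le k\le m$,
\begin{equation*}
  E(\pr^k\bb)=E(\bb)+\sum_{j=1}^t|b_j^{(1)}|_k-|\bb|_k.
\end{equation*}
\end{cor}

\subsection{Action of the symmetric group}
\label{invariance sec}

\begin{thm}\label{invariance}
Let $g$ be a composite of switches $\sigma_p$ and let $\bb\in\BB(R)$.
Then $E(g\bb)=E(\bb)$. If the corresponding product of adjacent
transpositions is the identity of $S_t$, then $g\bb=\bb$.
\end{thm}

\subsection{From paths to LR tableaux}
\label{dictionary sec}

\begin{prop}\label{dictionary}
The first assertion of Theorem \ref{main} holds. Moreover, for every
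tableau $U$ of shape $\la$,
\begin{equation*}
  X_{\la;R}(q)=\sum_{\bb\in\BB(R),\ P(\bb)=U}q^{E(\bb)}.
\end{equation*}
\end{prop}

Put $F_R=\sum_{\bb\in\BB(R)}q^{E(\bb)}x^{\wt(\bb)}$. Summing Proposition
\ref{dictionary} over all $U$, and then applying it with $U=u_\la$, gives
\begin{equation}\label{F Schur}
  F_R=\sum_\la X_{\la;R}(q)\,s_\la(x_1,\dotsc,x_m)
  =\sum_{\bb\text{ lattice}}q^{E(\bb)}s_{\wt(\bb)}(x_1,\dotsc,x_m).
\end{equation}
In particular $F_R$ is symmetric.

\section{Proof of the main theorem}
\label{main proof}

Let $R$ be dominant. If $t=1$ then $\pi(G_R)=s_{R_1}$, and the only LR
tableau is $Y_1$, with $c_R(Y_1)=0$. So let $t>1$, and put
$\Rhat=(R_2,\dotsc,R_t)$ and $r=\eta_1$. Take $m=n$ for the paths of both
$R$ and $\Rhat$. For a symmetric polynomial $f$ in $n$ variables define
\begin{equation*}
  \HH f=\pi\bigl(x^{R_1}f(qx_1,\dotsc,qx_r,x_{r+1},\dotsc,x_n)\bigr).
\end{equation*}

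\begin{lem}\label{K rec}
With both sums running over partitions,
\begin{equation*}
  \sum_\la K_{\la;R}(q)\,s_\la=\sum_\nu K_{\nu;\Rhat}(q)\,\HH s_\nu.
\end{equation*}
\end{lem}

\begin{lem}\label{F rec}
$F_R=\HH F_{\Rhat}$.
\end{lem}

By induction $K_{\nu;\Rhat}=X_{\nu;\Rhat}$ for all partitions $\nu$. The
two lemmas and \eqref{F Schur} then give
\begin{equation*}
  \sum_\la K_{\la;R}(q)\,s_\la=\HH F_{\Rhat}=F_R
  =\sum_\la X_{\la;R}(q)\,s_\la.
\end{equation*}
So $K_{\la;R}=X_{\la;R}$ when $\la$ has at most $n$ parts. For longer
$\la$ both vanish. This proves Theorem \ref{main}, subject to the proofs
in the next section.

\section{Proofs}
\label{proofs}

\subsection{Proof of Proposition \ref{two rect}}

Parts (1) and (2) are symmetric in the two rectangles, so assume
$\mu_1\ge\mu_2$. Put $r=\eta_1$ and
$u=u_{R_1}=\bar1^{\mu_1}\dotsm\bar r^{\mu_1}$, and let $b$ have shape
$R_2$. For $i\ne r$ the letters $\bar i$ and $\overline{i+1}$ of $u$ match
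each other, so $e_i(ub)=u\,e_i(b)$. The operator $e_r$ is undefined on
$ub$, because $u$ has $\mu_1$ letters $\bar r$ and $b$ has at most
$\mu_2$ letters $\overline{r+1}$.

Thus $ub$ is lattice if and only if the restrictions of $b$ to
$\{\bar r,\dotsc,\bar1\}$ and to $\{\bar m,\dotsc,\overline{r+1}\}$ are
Knuth equivalent to lattice tableaux of those alphabets. By (T3) there
is exactly one such $b$ for each partition $\alpha\subset R_1\cap R_2$,
where $\alpha$ is the weight of the first restriction. The weight of
$ub$ is then
\begin{equation}\label{shapes}
  \la=(\mu_1+\alpha_1,\dotsc,\mu_1+\alpha_{\eta_1},\
  \mu_2-\alpha_{\eta_2},\dotsc,\mu_2-\alpha_1).
\end{equation}
By (T2) with $U=u_\la$, the multiplicity of $s_\la$ in $s_{R_1}s_{R_2}$
is the number of lattice pairs $(a,b)$ of weight $\la$. Every such pair
has $a=u$. This proves (1) and shows that \eqref{shapes} lists $\Lambda$.

Let $l=\min(\eta_1,\eta_2)$. The east cells of \eqref{shapes} form a
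translate of $\alpha$ in the first $l$ rows. The south cells form rows of
lengths $\mu_2-\alpha_l,\dotsc,\mu_2-\alpha_1$. This proves (2).

Neither side of (3) changes when $b$ is replaced by $e_i(b)$ with
$i\ne r$. So we may assume that $ub$ is lattice, and then both sides
equal $|\alpha|$. \qed

\subsection{Proof of Lemma \ref{commute}}

On a concatenation of words, $e_i$ acts by applying $e_i$ to one of the
words. Which one is determined by the numbers $\epsilon,\phi$ of the
individual words. By (T6) these numbers are Knuth invariants and
tableaux are sent to tableaux of the same shape. Hence $e_i$ acts on
paths, and it acts inside the segment $b_pb_{p+1}$ of $\bb$ if and only
if it acts inside the corresponding segment of $\sigma_p\bb$. If it does
not, it makes the same change elsewhere in both paths. If it does, the
two new segments are again Knuth equivalent, and the shape of their
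$P$-tableau is unchanged. So $e_i$ commutes with $\sigma_p$ and preserves
$d(b_p,b_{p+1})$. It therefore preserves $E$. The same follows for its
inverse $f_i$. \qed

\subsection{Proof of Theorem \ref{key}}

We first move a single letter. Suppose the letters of $ab$ are distinct.
Let $z$ be the largest, and let $o$ be a new letter smaller than all of
them. Write $v\setminus z$ for the word $v$ with $z$ erased. Define
$\partial(a,b)$ by replacing the factor $v$ that contains $z$ with the
tableau $\tilde v$ of the same shape that contains $o$ and satisfies
$\tilde v\setminus o\sim v\setminus z$. By (T3), $\partial$ is well
defined and injective. Let $[z\in b]$ be $1$ if $z$ occurs in $b$ and $0$
otherwise.

\begin{lem}\label{one letter}
One has $\sigma\partial(a,b)=\partial\sigma(a,b)$. If
$\sigma(a,b)=(b',a')$, then
\begin{equation}\label{one step}
  d(\partial(a,b))-d(a,b)=[z\in b']-[z\in b].
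\end{equation}
\end{lem}

\begin{proof}
Let $U=P(ab\setminus z)$ have shape $\kappa$, and let $\Lambda_\kappa$ be
the set of shapes in $\Lambda$ obtained by adding a cell to $\kappa$. Let
$Z$ be the set of pairs of tableaux of shapes $(R_1,R_2)$ whose word
contains $z$ once and is Knuth equivalent to $U$ after $z$ is erased.
Define $O$ in the same way with $o$ in place of $z$, and define $Z'$ and
$O'$ likewise for the shapes $(R_2,R_1)$.

For each shape obtained by adding a cell to $\kappa$, (T2) gives exactly
one tableau $T$ of that shape with $T\setminus z=U$, and exactly one with
$T\setminus o\sim U$. So by (T1), (T2), and Proposition
\ref{two rect}(1), taking the shape of the product identifies each of
$Z,O,Z',O'$ with $\Lambda_\kappa$. Under these identifications $\sigma$
is the identity, while $\partial\colon Z\to O$ and
$\partial\colon Z'\to O'$ are permutations of $\Lambda_\kappa$.

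\textit{Case 1: $|\Lambda_\kappa|=1$.} Both permutations are trivial, so
$\sigma$ and $\partial$ commute and $d$ does not change. Let $R_2^-$ be
$R_2$ without its corner cell. Since $(a,b)$ is the only element of $Z$,
we have $z\in b$ if and only if $U$ is a product of tableaux of shapes
$(R_1,R_2^-)$. Likewise $z\in b'$ if and only if $U$ is a product of
tableaux of shapes $(R_2^-,R_1)$. By (T2) these conditions are
equivalent, so both sides of \eqref{one step} vanish.

\textit{Case 2: $|\Lambda_\kappa|>1$.} By Proposition \ref{two rect}(2),
two members of $\Lambda_\kappa$ differ in an east cell and also in a
south cell. So one of them adds an east cell to $\kappa$ and the other
adds a south cell. It follows that $\Lambda_\kappa$ has exactly two
members, say $\la^{\mathrm e}$ and $\la^{\mathrm s}$.

For a pair in $Z$ or $Z'$, the letter $z$ occupies the added cell of the
product. By (T4), a letter of the left factor cannot reach an east cell,
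and a letter of the right factor cannot reach a south cell. This gives
the first line of the table
\begin{equation*}
\begin{array}{l|cc}
  & \la^{\mathrm e} & \la^{\mathrm s}\\ \hline
  \text{factor containing $z$, in $Z$ or $Z'$} & \text{right} & \text{left}\\
  \text{factor containing $o$, in $O$ or $O'$} & \text{left} & \text{right}
\end{array}
\end{equation*}
The second line follows from the first by the map $\#$ of (T1), which
exchanges left and right, makes $o$ the largest letter, and preserves all
the shapes involved.

Now $\partial$ puts $o$ in the factor that contained $z$. So both
permutations exchange $\la^{\mathrm e}$ and $\la^{\mathrm s}$, and
$\sigma$ commutes with $\partial$. If $P(ab)$ has shape
$\la^{\mathrm e}$, then $z\in b$ and $z\in a'$, and both sides of
\eqref{one step} equal $-1$. If it has shape $\la^{\mathrm s}$, then
$z\in a$ and $z\in b'$, and both sides equal $1$.
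\end{proof}

Now let $(a,b)$ be arbitrary, with $h$ letters $\bar1$ in all. Let
$\std(a,b)$ be the pair obtained by standardizing the word $ab$. By (T1),
$\std$ commutes with $\sigma$ and preserves $d$. It is injective on pairs
of a given weight. We claim that, up to an order-preserving renaming of
letters,
\begin{equation}\label{std}
  \std(\pr(a,b))=\partial^h\,\std(a,b).
\end{equation}

Call the $h$ smallest letters on either side new, and the others old.
In each factor, the old letters on both sides form a word Knuth
equivalent to the one they formed in $\std(a,b)$, by the definitions and
(T1). On both sides the new letters of the left factor are smaller than
those of the right factor. For the right side of \eqref{std} this holds
because the letters coming from the $\bar1$'s of $b$ are removed first.
So corresponding factors contain the same new letters. By (T3) the new
letters in a factor fill the same shape on both sides, and on the left
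side this shape is a row. Hence they form the same tableau, and (T3)
gives \eqref{std}.

By \eqref{std} and Lemma \ref{one letter}, $\pr$ commutes with $\sigma$.
In the $h$ steps of \eqref{std} the letter $z$ runs through the
standardized $\bar1$'s, and $\partial$ never moves a letter to the other
factor. Summing \eqref{one step} over these steps therefore gives the
formula of Theorem \ref{key} for $k=1$. The general case follows by
iteration, since $|\pr^ib|_1=\wt(b)_{i+1}$ for $0\le i<m$. \qed

\subsection{Proof of Theorem \ref{invariance}}

Fix $g$ and write $u_j=u_{R_j}$. Suppose the theorem fails, and choose a
counterexample $\bb\in\BB(R)$ of maximal energy. By Lemma \ref{commute}
we may apply operators $e_i$ and assume that $\bb$ is lattice.

Every path obtained from $\bb$ by switches is then lattice, and so is
its first factor. Hence $b_j^{(1)}=u_j$ for all $j$, and the
corresponding tableaux for $g\bb$ are the $u_j$ in some order. Since
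$\wt(g\bb)=\wt(\bb)$, Corollary \ref{telescope} gives
\begin{equation*}
  E(\pr^k\bb)-E(\bb)=E(\pr^kg\bb)-E(g\bb)
  =\sum_{j=1}^t\bigl(|u_j|_k-|b_j|_k\bigr).
\end{equation*}
As $\pr$ is a bijection commuting with $g$, the path $\pr^k\bb$ is also
a counterexample. By maximality the displayed sum is at most zero for
every $k$. But $b_j$ can be raised to $u_j$ by operators $e_i$, and $e_i$
increases $|\cdot|_i$ by one while fixing $|\cdot|_k$ for $k\ne i$.
Therefore $\bb=(u_1,\dotsc,u_t)$.

The words $u_iu_j$ and $u_ju_i$ are lattice of the same weight, hence
Knuth equivalent. So $\sigma(u_i,u_j)=(u_j,u_i)$, and $g$ simply permutes
the factors of $\bb$. Also $E(\bb)=\sum_{i<j}d(u_i,u_j)$ does not depend
on their order. Thus $\bb$ is not a counterexample after all. \qed

\subsection{Proof of Proposition \ref{dictionary}}

For $w\in W(R)$ and an interval $A\subset[n]$, let $Q_A(w)$ be the
recording tableau of $w|_A$, with each letter recorded by its position in
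$w$. Put
\begin{equation*}
  \beta(w)=(Q_{A_1}(w),\dotsc,Q_{A_t}(w)).
\end{equation*}
The $P$-tableau of $w|_{A_j}$ is prescribed to be $Y_j$. So by (T5),
$\beta$ is a bijection from $W(R)$ to the set of paths that use each of
the letters $1,\dotsc,N$ once. Writing $\beta(w)=(b_1,\dotsc,b_t)$, the
symmetry in (T5) gives
\begin{equation*}
  Q_{A_p\cup A_{p+1}}(w)=P(b_pb_{p+1}),\qquad Q(w)=P(b_1\dotsm b_t).
\end{equation*}
The conditions defining $\tau_pw$ therefore say exactly that
$\beta(\tau_pw)=\sigma_p\beta(w)$, and
$d_{p,R}(w)=d(b_p,b_{p+1})$. So $\tau_p$ is well defined. Theorem
\ref{invariance}, with $m=N$, shows that the $\sigma_p$ generate an
action of $S_t$, and hence so do the $\tau_p$.

Write $d_i(\bb)=d(b_i,b_{i+1})$, so that
$E(\bb)=\sum_{i<j}d_i(\sigma_{i+1}\dotsm\sigma_{j-1}\bb)$. Average this
over the $S_t$-orbit of $\bb=\beta(w)$. The left side is constant by
Theorem \ref{invariance}. For fixed $i$, each of the $t-i$ terms on the
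right has the same average as $d_i$. Comparing with \eqref{charge},
\begin{equation*}
  E(\beta(w))=c_R(w).
\end{equation*}

By (T5), $\LRT(\la;R)$ is the set of $w\in W(R)$ with $Q(w)=Q_\la$. This
proves the required formula for $U=Q_\la$. Any other tableau of shape
$\la$ can be placed in a common alphabet with $Q_\la$ and joined to it by
operators $e_i$ and $f_i$. By (T6) and Lemma \ref{commute}, these give
energy-preserving bijections between the corresponding sets of paths.
\qed

\subsection{Proof of Lemma \ref{K rec}}

Put $x'=(x_1,\dotsc,x_r)$ and $y=(x_{r+1},\dotsc,x_n)$, and let $\pi_y$
be the analogue of $\pi$ for the variables $y$. If $g$ is symmetric in
$y$, then $\pi(gf)=\pi(g\,\pi_yf)$, because $x^\rho gf$ and
$x^\rho g\,\pi_yf$ have the same antisymmetrization in $y$. Now
\begin{equation*}
  G_R=x^{R_1}\,G_{\Rhat}(y)\prod_{i\le r<k}(1-q\,x_i/x_k)^{-1}.
\end{equation*}
Expanding the product by the Cauchy identity gives
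\begin{equation*}
  \pi(G_R)=\sum_{\nu,\alpha}K_{\nu;\Rhat}(q)\,
  \pi\bigl(x^{R_1}s_\alpha(qx')\,s_\alpha(y^{-1})\,s_\nu(y)\bigr),
\end{equation*}
where $\alpha$ runs over partitions and $\nu$ over dominant weights in
$\mathbb{Z}^{n-r}$. Each power of $q$ involves finitely many terms.

Expand $s_\alpha(y^{-1})s_\nu(y)$ in the characters $s_\zeta(y)$. If
$\zeta$ has a negative last part, replace $s_\zeta(y)$ by $y^\zeta$ inside
$\pi$. Every monomial then has a negative exponent of $x_n$, so only
characters $s_\la$ with $\la_n<0$ result. If $\zeta$ is a partition, then
$\pi$ is applied to a polynomial and only partitions $\la$ result.

So we keep just the terms in which $\zeta$ is a partition. By duality,
the coefficient of $s_\zeta(y)$ above equals that of $s_\nu(y)$ in
$s_\alpha(y)s_\zeta(y)$. It is $c^\nu_{\alpha\zeta}$ if $\nu$ is a
partition and zero otherwise. The lemma now follows from
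$\sum_{\alpha,\zeta}c^\nu_{\alpha\zeta}s_\alpha(qx')s_\zeta(y)
=s_\nu(qx',y)$. \qed

\subsection{Proof of Lemma \ref{F rec}}

Let $u=u_{R_1}$ and $\bb\in\BB(\Rhat)$. Since $R_1$ is a widest
rectangle, Proposition \ref{two rect}(3) applies to every term of
$E(u,\bb)$ that involves $u$. With Corollary \ref{telescope} this gives
\begin{equation*}
  E(u,\bb)=E(\bb)+\sum_j|b_j^{(1)}|_r=E(\pr^r\bb)+|\bb|_r,
\end{equation*}
where $b_j^{(1)}$ is computed within $\bb$. As $\pr^r$ is a bijection that
rotates weights,
\begin{equation*}
  \sum_{\bb\in\BB(\Rhat)}q^{E(u,\bb)}x^{\wt(\bb)}
  =F_{\Rhat}(x_{r+1},\dotsc,x_n,qx_1,\dotsc,qx_r).
\end{equation*}
Since $F_{\Rhat}$ is symmetric, it follows that
\begin{equation}\label{cancel}
  \HH F_{\Rhat}=\sum_{\bb\in\BB(\Rhat)}q^{E(u,\bb)}\,
  \pi\bigl(x^{\wt(u,\bb)}\bigr).
\end{equation}

Suppose $(u,\bb)$ is not lattice, and take its shortest prefix whose
weight is not a partition. This prefix contains $u$. Its last letter,
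say $\overline{i+1}$, is the first letter of the unmatched subword
$\overline{i+1}^{\,\epsilon}\,\bar i^{\,\phi}$. Change the exponents to
$(\phi+1,\epsilon-1)$. The prefix is untouched, so this defines an
involution on the nonlattice paths that begin with $u$. It acts by a
power of $e_i$ or $f_i$, so it preserves $E$. It exchanges the entries
$i$ and $i+1$ of $\wt(u,\bb)+\rho$, so it negates
$\pi(x^{\wt(u,\bb)})$.

Hence the nonlattice paths contribute zero to \eqref{cancel}. Every
lattice path in $\BB(R)$ begins with $u$, so what remains is $F_R$, by
\eqref{F Schur}. \qed

\section{Standard facts about tableaux}
\label{misc}

Facts (T1)--(T5) can be found in \cite[Chapters 1--5 and Appendix A]{F},
and (T6) in \cite{Lo}. For the Cauchy identity and the expansion of
$s_\nu$ in two sets of variables see \cite[I.4 and I.5]{Mac}. The
coefficient of $s_\la$ in $s_\alpha s_\zeta$ is written
$c^\la_{\alpha\zeta}=c^\la_{\zeta\alpha}$.

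\begin{enumerate}
\item[(T1)] Knuth equivalence is preserved by concatenation, by
restriction to an interval of the alphabet, by standardization (equal
letters are numbered from left to right), and by the map $\#$ that
reverses both the word and the order of the alphabet. The last two
preserve the shape of the $P$-tableau. Standardization sends tableaux to
tableaux.

\item[(T2)] (The LR rule.) A tableau $U$ of shape $\la$ is Knuth
equivalent to $ab$ for exactly $c^\la_{\alpha\zeta}$ pairs of tableaux
$(a,b)$ of shapes $(\alpha,\zeta)$. Next, split the alphabet into a lower
interval $I$ and an upper interval $I'$, and fix tableaux $V$ and $V'$ of
shapes $\alpha$ and $\zeta$ in these intervals. Exactly
$c^\la_{\alpha\zeta}$ tableaux $T$ of shape $\la$ satisfy $T|_I=V$ and
$T|_{I'}\sim V'$. Finally, $c^\la_{\alpha,(1)}$ is $1$ if $\la$ is
$\alpha$ plus a cell, and $0$ otherwise.

\item[(T3)] For a rectangle $S$, the coefficient $c^S_{\alpha\zeta}$ is
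$1$ if $\alpha$ and $\zeta$ are complementary in $S$, meaning that
$S/\alpha$ is $\zeta$ rotated by a half turn. Otherwise it is $0$. So by
(T2), $T\mapsto(T|_I,P(T|_{I'}))$ is a bijection from tableaux of shape
$S$ to pairs of tableaux in $I$ and $I'$ of complementary shapes.

\item[(T4)] The tableau $P(ab)$ is obtained by row inserting $b$ into
$a$, and also by column inserting $a$ into $b$. Row insertion never moves
an entry to a later column, and column insertion never moves an entry to
a lower row.

\item[(T5)] The map $w\mapsto(P(w),Q(w))$ is a bijection from words to
pairs consisting of a tableau and a standard tableau of the same shape.
If $p_i$ lists the positions of the letter $i$ in $w$ in increasing
order, then $Q(w)=P(p_1p_2\dotsm)$. The words of all tableaux of shape
$\la$ have one and the same recording tableau $Q_\la$.

\item[(T6)] The operators $e_i$ and $f_i$ send tableaux to tableaux of
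the same shape. Each is defined on $v$ if and only if it is defined on
$P(v)$, and each commutes with $P$. For $\la$ with at most $m$ parts
there is a unique lattice tableau $u_\la$ of shape $\la$. It has weight
$\la$, and every tableau of shape $\la$ can be raised to it by the $e_i$.
The weight generating function of these tableaux is
$s_\la(x_1,\dotsc,x_m)$.
\end{enumerate}

\end{document}
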